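\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{On Stieltjes relations with infinitely many poles and the Painlev\'e-IV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Veselov proved that a rational function with simple poles, integer residues and at most linear growth which satisfies the generalised Stieltjes relations solves a higher Painlev\'e-IV equation. He conjectured a similar characterisation for meromorphic functions. We determine the range of growth in which it holds. For a natural class of functions behaving like $\pm\mu z$, $\mu\ne0$, it holds whenever the poles of one sign, counted with weights in $|z|\le r$, number at most $\sigma r^2$ for large $r$, where $\sigma<|\mu|/2\pi$. The constant is optimal: an infinite Calogero equilibrium gives a counterexample of order two at the critical density. For $\mu=0$ there are counterexamples of arbitrarily slow transcendental growth.
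\end{abstract}

\section{Introduction and formulation of the results.}

According to Stieltjes \cite{S}, the zeroes of a Hermite polynomial form an equilibrium of equal logarithmic charges in a harmonic field. Veselov \cite{V} extended the equilibrium conditions to arbitrary integer charges. Let $f$ be meromorphic in $\mathbb C$, with simple poles $z_i$ and integer residues $m_i$. The {\it generalised Stieltjes relations} are
\begin{equation}\label{st}
\Res_{z_i}f^2=\Res_{z_i}f^4=\dots=\Res_{z_i}f^{2|m_i|}=0\quad\text{for all } i.
\end{equation}
He showed that they hold for the component $f=f_1$ of every meromorphic solution of the {\it dressing chain} \cite{SV}
\begin{equation}\label{dc}
(f_j+f_{j+1})'=f_j^2-f_{j+1}^2+\alpha_j,\quad j=1,\dots,N,\quad f_{N+1}=f_1,
\end{equation}
of odd period $N$. The case $N=3$ contains the fourth Painlev\'e equation. We say that $f$ {\it solves the PIV hierarchy} if $f=f_1$ for such a solution, with some odd $N\ge3$ and some constants $\alpha_j$.

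The main theorem of \cite{V} is a converse: a rational function
\begin{equation}\label{rat}
f=\sum_{i=1}^n\frac{m_i}{z-z_i}+c-\mu z
\end{equation}
which satisfies (\ref{st}) solves the PIV hierarchy. In Section 5 of \cite{V} it is conjectured that (\ref{st}) also characterises the solutions of the hierarchy among the meromorphic functions of a certain, unspecified, order. The Weber--Hermite solutions are proposed there as an intermediate case.

The proof in \cite{V} rests on the classification of rational potentials with trivial monodromy by Duistermaat and Gr\"unbaum \cite{DG} and Oblomkov \cite{O}. The rational case is now well understood. G\'omez-Ullate, Grandati and Milson \cite{GGM} classified the rational solutions for each odd period, Felder and Veselov \cite{FV} described the pole configurations inside the Calogero--Moser spaces, and Grigorev and Mukhin \cite{GM} treated Fuchsian operators with a polynomial weight. For simply periodic and elliptic potentials see \cite{GUW}. We do not know of an earlier result on the conjecture itself.

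Every entire function satisfies (\ref{st}), so some normalisation at infinity is needed. Write $f=\psi'/\psi$ with $\psi$ meromorphic, and let $T$ be the Nevanlinna characteristic. We say that $f$ belongs to the class $\mathcal C_\mu$ if $T(r,\psi)=O(r^2)$ and
$$R^{-2}f(Rx)^2\to\mu^2x^2\quad\text{in measure on every disc, as } R\to\infty.$$
This class contains the functions (\ref{rat}) and their infinite analogues
\begin{equation}\label{inf}
f=\sum_i m_i\Big(\frac1{z-z_i}+\frac1{z_i}\Big)+c-\mu z,\qquad \sum_i\frac{|m_i|}{|z_i|^2}<\infty .
\end{equation}
It also contains the logarithmic derivatives of Weber--Hermite functions, which are close to $\mu z$ in some sectors and to $-\mu z$ in others.

Our first result shows that below order two the rationality assumption in Veselov's theorem is superfluous.

\begin{theorem}
Let $f\in\mathcal C_\mu$, $\mu\ne0$, satisfy (\ref{st}). If $\sum_{|z_i|\le r}|m_i|=o(r^2)$, then $f$ is rational and solves the PIV hierarchy. In particular, this holds for every function (\ref{inf}) with $\mu\neq 0$ which satisfies (\ref{st}).
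\end{theorem}

At order two the answer depends on the density of the poles. Put
$$n_\pm(r)=\frac12\sum_{|z_i|\le r}m_i(m_i\pm1).$$
If all the residues are $\pm1$, these are the numbers of positive and of negative charges in the disc.

\begin{theorem}
Let $f\in\mathcal C_\mu$, $\mu\ne0$, satisfy (\ref{st}), and suppose that
$$\limsup_{r\to\infty}\frac{n_-(r)}{r^2}<\frac{|\mu|}{2\pi}.$$
Then the potential $f'+f^2$ is rational and $f$ solves the PIV hierarchy. The same holds with $n_+$ and $-f'+f^2$ in place of $n_-$ and $f'+f^2$.
\end{theorem}

Here $f$ itself may be transcendental. It is then expressed through Weber--Hermite functions. The constant cannot be improved.

\begin{theorem}
For every $\mu\ne0$ there is a function $f\in\mathcal C_\mu$ with residues $\pm1$ which satisfies (\ref{st}) and
$$T(r,f)=O(r^2),\qquad \limsup_{r\to\infty}\frac{n_-(r)}{r^2}=\frac{|\mu|}{2\pi},$$
but does not solve the PIV hierarchy.
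\end{theorem}

Thus the conjecture is false in the class of functions of order at most $\rho$ for every $\rho\ge2$, even with the above normalisation. This includes the order $\rho=4$ of the general PIV transcendent. When $\mu=0$ there is no extension beyond the rational case at all.

\begin{theorem}
For every increasing function $\chi(r)\to\infty$ there is a function $f=\psi'/\psi\in\mathcal C_0$ with $T(r,\psi)=O(\chi(r)\log r)$ which satisfies (\ref{st}) but does not solve the PIV hierarchy.
\end{theorem}

\section{Balance of forces and the proof of Theorem 1.}

A potential $u$ has {\it trivial monodromy} if all solutions of $\varphi''=(u-\lambda)\varphi$ are meromorphic in $\mathbb C$ for all $\lambda$. We use three known results.

\begin{itemize}
\item[(A)] A function $f$ with simple poles and integer residues satisfies (\ref{st}) if and only if $u=f'+f^2$ has trivial monodromy \cite[Lemma 2]{V}.
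\item[(B)] A meromorphic potential with at most double poles has trivial monodromy if and only if at each pole its Laurent coefficients satisfy $c_{-2}=\ell(\ell+1)$ and $c_{-1}=c_1=\dots=c_{2\ell-1}=0$ for some integer $\ell\ge1$ \cite{DG}.
\item[(C)] A rational potential $u=z^2+O(1)$ with trivial monodromy is obtained from $z^2+{\rm const}$ by finitely many Darboux transformations \cite{O}. These are the maps $U\mapsto U-2g'$, where $g'+g^2=U+{\rm const}$.
\end{itemize}

The substitution $f(z)\mapsto\beta f(\beta z)$ preserves (\ref{st}) and the hierarchy. It multiplies $\mu$ by $\beta^2$ and $\limsup n_\pm(r)/r^2$ by $|\beta|^2$. So in this section and the next we assume that $f\in\mathcal C_1$ satisfies (\ref{st}). The principal part of $u=f'+f^2$ at $z_i$ is $w_i(z-z_i)^{-2}$, where
$$w_i=m_i(m_i-1)=\ell_i(\ell_i+1),\qquad 0\le\ell_i\le|m_i|.$$
We rescale by putting
$$z=Rx,\quad x_i=z_i/R,\quad h=R^{-2},\quad P(x)=f(Rx)/R,$$
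so that $R^{-2}u(Rx)=hP'+P^2$. We write $D_\rho=\{|x|<\rho\}$. Since $T(r,\psi)=O(r^2)$, the Poisson--Jensen formula gives, for each fixed $\rho$,
\begin{equation}\label{PJ}
P(x)=h\sum_{|x_i|<2\rho}\frac{m_i}{x-x_i}+O(1)\ \text{ in } D_\rho,\qquad h\sum_{|x_i|<2\rho}|m_i|=O(1).
\end{equation}

Two elementary estimates will be used repeatedly. First, call a line or circle $\Gamma$ {\it $K$-good} for a finite positive measure if the $t$-neighbourhood of $\Gamma$ has measure at most $Kt$ for all $t>0$. In a family of parallel lines or concentric circles, the positions which are not $K$-good form a set of length at most $C\cdot(\text{total mass})/K$. This is the Hardy--Littlewood maximal inequality.

Second, if $h\sum|m_i|=O(1)$ and $h^2\sum m_i^2\to0$, with repeated points allowed, then
\begin{equation}\label{meas}
h^2\sum m_i^2|x-x_i|^{-2}\to0\quad\text{in measure on every disc.}
\end{equation}
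Indeed, the discs $|x-x_i|<h|m_i|/\varepsilon$ have total area $o(1)$. Outside them the sum is at most $\varepsilon h\sum|m_i||x-x_i|^{-1}$, whose integral over a fixed disc is $O(\varepsilon)$.

For a fixed open disc $B$ write
\begin{equation}\label{QV}
R^{-2}u(Rx)=Q(x)+V(x),\qquad V(x)=h^2\sum_{x_i\in B}\frac{w_i}{(x-x_i)^2}.
\end{equation}

\begin{lemma}
If $n_-(r)=o(r^4)$, then $Q\to x^2$ locally uniformly in $B$.
\end{lemma}

{\it Proof.} Poles in a bounded region at a fixed positive distance from a compact set contribute $O(h^2\sum w_i)=o(1)$ on that set. So we may replace $B$ by the interior of a large circle $\Gamma$ which is $K$-good for $h\sum|m_i|\delta_{x_i}$, with $K$ independent of $R$. By (\ref{PJ}),
$$\|P\|_{L^2(\Gamma)}\le C+Ch\sum|m_i|\dist(x_i,\Gamma)^{-1/2}\le C'.$$
Inside $\Gamma$ we have
$$Q(x)=\frac1{2\pi i}\oint_\Gamma\Big(\frac{hP(t)}{(t-x)^2}+\frac{P(t)^2}{t-x}\Big)dt,$$
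so the functions $Q$ are locally bounded. Since $m_i^2=w_i+m_i$, (\ref{meas}) shows that $hP'$ and $V$ tend to zero in measure. Hence $Q\to x^2$ in measure, and therefore locally uniformly. $\square$

\begin{lemma}
If $\sum_{|z_i|\le r}\ell_i=o(r^2)$, then $u$ has finitely many poles.
\end{lemma}

{\it Proof.} Since $w_i\le2\ell_i^2$, Lemma 1 applies. Let $1\le|a|\le2$ and $B=\{|x-a|<1/2\}$. Denote by $W$ and $M$ the sums of $w_i$ and $\ell_i$ over $B$, so that $hM\to0$. At a pole of $u$ in $B$ the condition $c_1=0$ in (B) reads
$$Q'(x_i)=2h^2\sum_{j\ne i}\frac{w_j}{(x_i-x_j)^3}.$$
Choose a circle $\Gamma$ with centre $a$ and radius between $1/8$ and $1/4$ which is $CW$-good for $\sum_B w_i\delta_{x_i}$ and $CM$-good for $\sum_B\ell_i\delta_{x_i}$. Put $t_i=\dist(x_i,\Gamma)$. Then
$$W(t):=\sum_{t_i\le t}w_i\le C\min(Wt,M^2t^2).$$

Multiply the equations by $w_i$ and sum over the poles inside $\Gamma$. The forces between inner poles cancel. Also $\re(Q'(x_i)\bar a/|a|)\ge1$ for large $R$. Therefore
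$$\sum_{\rm inside}w_i\le2h^2\sum_{i,j}\frac{w_iw_j}{\max(t_i,t_j)^3}
=6h^2\int_0^\infty\frac{W(t)^2}{t^4}\,dt\le C(hM)^2W=o(W).$$

Let $a_j$ be the sum of the $w_i$ over $2^j\le|z_i|<2^{j+1}$. Covering the annulus $1\le|x|\le2$ by finitely many discs of radius $1/8$, we find $J$ such that
$$a_j\le\tfrac1{100}(a_{j-1}+a_j+a_{j+1})\quad\text{for } j>J.$$
Fix $l>J$. Since $a_j=O(16^j)$, the quantity $32^{-|j-l|}a_j$ attains its maximum over $j\ge J$. If it does so at some $j>J$, then $a_{j\pm1}\le32a_j$, whence $a_j=0$ and $a_l=0$. Otherwise $a_l\le32^{J-l}a_J$. As $a_l$ is an integer, it vanishes for all large $l$. $\square$

\medskip
To prove Theorem 1, apply Lemma 2 to $f$ and to $-f$. Only finitely many $m_i$ differ from $1$, and only finitely many differ from $-1$, so $f$ has finitely many poles. Then $\psi$ is a rational function times the exponential of a polynomial of degree at most two. Thus $f$ has the form (\ref{rat}), and Veselov's theorem applies.

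\section{Bound states and the proof of Theorem 2.}

Suppose that $\limsup n_-(r)/r^2<\sigma<1/2\pi$. The main task is to show that $n_-(r)=o(r^2)$. Assume the contrary. Then, along a sequence $R\to\infty$,
\begin{equation}\label{nu}
\nu_R:=\frac h2\sum w_i\delta_{x_i}\to\nu\ne0,\qquad \nu(D_r)\le\sigma r^2\ \text{ for all } r>0.
\end{equation}
We pass to subsequences without further comment. In this section ``pole'' means a pole of $u$.

The plan is as follows. A bound state on a segment would force a curve of poles too dense for (\ref{nu}). Without bound states, a trace formula in the spirit of Zakharov and Faddeev \cite{ZF} shows that no force is transmitted across a segment. But the poles in a small rectangle cannot then balance the harmonic field.

Fix a disc $B$ and the decomposition (\ref{QV}). A {\it good line} is a convergent sequence of parallel lines $\Gamma_R$ which are $K$-good for $\nu_R|_B$, with $K$ independent of $R$. Let $s$ be the arc length on $\Gamma_R$ divided by $h$, and let $d_i=\dist(x_i,\Gamma_R)/h$. Then $d_i\ge1/K$ and $\sum_{d_i\le t}w_i\le2Kt$. The $i$-th term of $V$ has norm at most $Cw_id_i^{1/a-2}$ in $L^a(ds)$. Summing, and treating the derivative in the same way, we get
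\begin{equation}\label{norm}
\|V\|_{L^a(ds)}\le C(K,a)\quad(1<a\le\infty),\qquad \|dV/ds\|_{L^2(ds)}\le C(K).
\end{equation}
Moreover, the sum of the terms with $d_i>t$ tends to zero in $L^2\cap L^\infty$ as $t\to\infty$, uniformly in $R$. The remaining terms number at most $Kt$.

Number the poles by increasing $d_i$. We may assume that, for each $i$, both $x_i$ and $d_i$ converge, the latter possibly to $\infty$. Call the limits of those $x_i$ for which $\lim d_i<\infty$ the {\it singular points} of the line. They form a countable set, and the last estimate has two consequences.

\begin{itemize}
\item[(S1)] For every $\varepsilon>0$, each non-singular point has a neighbourhood in which $|V|<\varepsilon$ on $\Gamma_R$ for all large $R$.
\item[(S2)] We may assume that the measures $|V|^2ds$ and $h^{-1}V^2dx$ on $\Gamma_R$ converge. Their limits are carried by the singular points.
\end{itemize}

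A {\it good segment} is a convergent sequence of segments of a good line, lying in a compact part of $B$, whose limit has non-singular ends.

\begin{lemma}
Suppose that finitely many good lines are given. In any family of parallel lines whose positions fill an interval of length $l$ there is a good line, with $K\le C\sup_R\nu_R(B)/l$, whose intersections with the given transversal lines are singular on neither line.
\end{lemma}

{\it Proof.} For each $R$ discard the positions which are not $K$-good. For each given transversal line $\Gamma$ discard also
\begin{itemize}
\item the positions within $\varepsilon2^{-j}$ of the one through the $j$-th singular point of $\Gamma$, for every $j$;
\item the positions which are not $K'$-good for $\dist(x,\Gamma)^{-1/2}\nu_R|_B$, a measure of bounded mass.
\end{itemize}
If $\varepsilon$ is small and $K'$ is large, some position remains. By the first condition the intersection is not singular on $\Gamma$. By the second, a pole at distance $\eta$ from $\Gamma$ has $d_i\ge\eta^{-1/2}/K'$ for the new line, so the intersection is not singular on the new line. $\square$

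\medskip
The next lemma is where the constant $1/2\pi$ enters. Its proof uses limits of rescaled subharmonic functions, in the manner of Eremenko and Sodin \cite{ES}.

\begin{lemma}
Let $[X,Y]$ be a good segment with unit direction $\omega$, and let $\lambda_R\to\lambda$. Suppose that a branch $p=(x^2-\lambda)^{1/2}$ satisfies $\re(\omega p)>0$ on the limit segment. Then there is no sequence of solutions of
\begin{equation}\label{ode}
h^2\varphi''=(Q+V-\lambda_R)\varphi
\end{equation}
such that $h\varphi'/\varphi\to p$ at $X$ and $h\varphi'/\varphi\to-p$ at $Y$.
\end{lemma}

{\it Proof.} Suppose that there is one. The function $Z=h\varphi'/\varphi$ satisfies
$$dZ/ds=\omega(p^2-Z^2+V+o(1)).$$
The value $Z=p$ is attracting as $s$ increases, and $Z=-p$ is attracting as $s$ decreases. By (S1), $Z$ stays close to $p$ on a fixed initial part of the segment and close to $-p$ on a fixed final part. So the derivative of $h\log|\varphi|$ along the segment is at least some $c>0$ on the first part and at most $-c$ on the second.

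Choose $r_0>1$ so that $D_{r_0}$ contains the limit segment and $\pm\sqrt\lambda$. Since $\sigma<1/2\pi$, we can choose $\rho>r_0$ with
\begin{equation}\label{rho}
\frac1\pi\int_{r_0}^\rho(r^2-|\lambda|)^{1/2}dr>\sigma\rho^2.
\end{equation}
Put $\tau=\prod_{|x_i|<3\rho}(x-x_i)^{w_i/2}$. By trivial monodromy $\varphi$ is meromorphic, with poles of order at most $\ell_i\le w_i/2$. Hence $\tau\varphi$ is holomorphic in $D_{3\rho}$.

Take a circle about $0$ of radius between $\rho$ and $2\rho$, and a line through a point $x_0\in D_{1/2}$, both good for $\nu_R|_{D_{3\rho}}$. On their parts in $D_{2\rho}$ the functions $Q+V$ and $h\log|\tau|$ are bounded, and $\tau'/\tau=O(h^{-2})$. Normalise $\varphi$ by $|\varphi(x_0)|+h|\varphi'(x_0)|=1$. Gronwall's inequality along these curves and the maximum principle give $h\log|\tau\varphi|\le C$ in $D_\rho$. These functions cannot tend to $-\infty$ locally uniformly, since Cauchy's estimate at $x_0$ would then contradict the normalisation.

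By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, we may assume that $h\log|\tau\varphi|$ and $h\log|\tau|$ converge in $L^1_{\rm loc}(D_\rho)$. Thus $h\log|\varphi|\to g$, where $\Delta g$ is a measure and
\begin{equation}\label{lap}
\Delta g\ge-2\pi\nu.
\end{equation}
The Riesz representation gives two further facts. First, $Z\to2\partial g$ in $L^1_{\rm loc}$. Second, the averages of $h\log|\varphi|$ over convergent segments tend to those of $g$, because the logarithmic potential of a segment is continuous.

On compact sets $\varphi$ has $O(1/h)$ zeroes and poles. So (\ref{meas}), applied with unit weights and repetitions, shows that $hZ'$ and $V$ tend to zero in measure. The equation $hZ'+Z^2=Q+V-\lambda_R$ now gives
$$(2\partial g)^2=x^2-\lambda\quad\text{almost everywhere.}$$
Away from $\pm\sqrt\lambda$ use the local coordinate $\xi+i\eta=\int p\,dx$. In it the last equation says that $g=F(\xi)$ with $F'=\pm1$. As $F''$ is a measure, $F$ is piecewise linear.

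Along our segment $\xi$ increases, while $g$ increases at the beginning and decreases at the end. So $F$ has a concave corner at some point of the segment. The corner persists along the whole trajectory $\xi={\rm const}$ through this point in $D_\rho$. On that trajectory $\Delta g=-2|p|\,|dx|$, so (\ref{lap}) gives
$$\nu\ge\frac1\pi|p|\,|dx|\quad\text{on the trajectory.}$$

If the trajectory approaches $\partial D_\rho$, this contradicts (\ref{nu}) and (\ref{rho}). Otherwise it has finite length in the metric $|p|\,|dx|$. Trajectories are geodesics of this metric, there are no geodesic loops, and the geodesic between two points is unique \cite[\S14]{St}. So $\lambda\ne0$ and the trajectory joins $-\sqrt\lambda$ to $\sqrt\lambda$. By uniqueness it is invariant under $x\mapsto-x$, and hence passes through $0$. Then $\nu(D_r)\ge cr$ for small $r$, which again contradicts (\ref{nu}). $\square$

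\begin{lemma}
On a good line the limit of the measures $h^{-1}V^2dx$ vanishes in $B$.
\end{lemma}

{\it Proof.} By (S2) it is enough to show that the mass $\Phi$ of this limit at a point $x_*\in B$ of the line is zero.

{\it Step 1: a small triangle.} For small $\delta>0$ let $B'=\{|x-x_*|<3\delta\}$. Then $\nu_R(B')\le4K\delta$ for large $R$. From now on use (\ref{QV}) for the disc $B'$. Lemma 3 gives an equilateral triangle $X_1X_2X_3$ in $|x-x_*|<2\delta$ with good sides, whose base lies on our line and contains $x_*$ in the interior of its limit. The constants in (\ref{norm}) do not depend on $\delta$. On the base the change of disc alters $V$ by $o(1)$ in $L^2(ds)$, so
\begin{equation}\label{Phi}
\lim_{\delta\to0}\lim_{R\to\infty}h^{-1}\int_{X_1}^{X_2}V^2dx=\Phi.
\end{equation}

{\it Step 2: determinants.} Let $\gamma$ be a side, or a path made of two sides, with unit tangent $\omega$. Put $\beta=\min_\gamma\re(k\omega)$, and consider $k$ with $\beta|k|>C_0\delta$, where $C_0$ is a large constant. Take $\lambda_R=x_*^2-k^2$ in (\ref{ode}). On the triangle
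$$p:=(Q-\lambda_R)^{1/2}=k+O(\delta/|k|),$$
and $\re(\omega p)\ge\beta/2$ on $\gamma$. Put $\theta=h^{-1}\int p\,dx$. The functions $y_\pm=p^{-1/2}e^{\pm\theta}$ solve $h^2y''=(p^2+q)y$, where $q$ is holomorphic on the triangle and is $O(h^2)$ for fixed $\delta$.

Let $\varphi$ be the solution of (\ref{ode}) with the Cauchy data of $y_+$ at the start of $\gamma$. Write its Cauchy data at the end as those of $ay_++by_-$. Put $U=\omega(V-q)/2p$. Variation of constants gives
$$a=1+\sum_{n\ge1}\int_{s_1<\dots<s_n}\prod_{j=1}^nU(s_j)\prod_{j=1}^{n-1}\big(1-e^{-2(\theta(s_{j+1})-\theta(s_j))}\big)\,ds_1\cdots ds_n.$$
This is the Fredholm series of $\det(1+A)$ for the symmetric kernel
$$A(s,t)=U(s)^{1/2}e^{-(\theta(t)-\theta(s))}U(t)^{1/2},\qquad s\le t,$$
as in the formula of Jost and Pais \cite{JP}. We use the regularised determinant
\begin{equation}\label{J}
J_\gamma(k)=\det\nolimits_2(1+A)=a\exp\Big(-\int_\gamma U\,ds\Big),
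\end{equation}
which is holomorphic in $k$.

Let $\|A\|$ be the Hilbert--Schmidt norm. Recall from \cite[Ch.~9]{Si} that $|J_\gamma|\le\exp(\|A\|^2/2)$, that $\det_2(1+A)$ is Lipschitz on bounded sets, and that $\log J_\gamma=-\frac12\tr A^2+O(\|A\|^3)$ for small $\|A\|$. Young's inequality and (\ref{norm}), with exponents $4/3$ and $2$, give for large $R$
\begin{equation}\label{HS}
\|A\|^2\le C|k|^{-2}\min(\beta^{-1/2},\beta^{-1}),
\end{equation}
with $C$ independent of $\delta$. The determinants have three further properties.

(i) For a side $[X,Y]$ and large $R$, the function $J_{XY}$ has no zeroes on any given compact subset of its domain. Indeed, $a=0$ means that $\varphi$ has the Cauchy data of a multiple of $y_-$ at $Y$, and Lemma 4 applies. Also $J_{YX}(k)=J_{XY}(-k)$, because the kernels coincide.

(ii) For a path of two sides, $J_{XYZ}=J_{XY}J_{YZ}+o(1)$ as $R\to\infty$. Indeed, by (S1) at $Y$ and the exponential decay of the kernel, the off-diagonal blocks of $A$ tend to zero in norm.

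(iii) For fixed $k$ we have $J_{XYZ}=J_{XZ}\exp O(\delta)$. Here we use trivial monodromy: $a$ depends only on the ends of the path. By (\ref{J}) the logarithm of the ratio is, up to sign,
$$\oint\frac{V}{2hp}\,dx=\pi ih\sum_{\rm inside}w_i\,(1/p)'(x_i)=O(\nu_R(B'))=O(\delta).$$

{\it Step 3: the limit.} Let $\delta\to0$, taking $R=R(\delta)$ so large that the above statements hold with errors tending to zero, on compact sets which exhaust the half-planes $\re(k\omega)>0$. By (\ref{HS}), (i) and the theorems of Montel and Hurwitz, we may assume that $J_{XY}\to\exp L_{XY}$. Here $L_{XY}$ is holomorphic in the half-plane of the side $[X,Y]$, and is $O(|k|^{-3})$ at infinity in closed subsectors. By (ii) and (iii),
\begin{equation}\label{coc}
L_{XZ}=L_{XY}+L_{YZ}
\end{equation}
wherever both terms on the right are defined.

Extend each $L_{XY}$ to the opposite open half-plane as an odd function. Then $L_{YX}=-L_{XY}$. The three boundary lines are distinct and cut the plane into six sectors, one for each ordering of the vertices. In each sector (\ref{coc}) becomes
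$$L_{X_1X_2}=-L_{X_2X_3}-L_{X_3X_1}.$$
The right-hand side is holomorphic across the boundary line of the left-hand side. Therefore $L=L_{X_1X_2}$ extends to an odd holomorphic function on $\mathbb C\setminus\{0\}$, which is $O(|k|^{-3})$ at infinity.

Let $\omega$ be the direction of the base, and let $\kappa=k\omega$ be large and positive. For fixed $k$, as $\delta\to0$,
$$\tr A^2=\frac{\omega^2}{4k^2}\iint V(s)V(t)e^{-2\kappa|s-t|}ds\,dt+o(1).$$
By (\ref{norm}) the double integral equals $\kappa^{-1}\big(\int V^2ds+O(\kappa^{-1/2})\big)$, uniformly in $\delta$. Together with (\ref{Phi}) and (\ref{HS}) this gives $L(k)=-\Phi/(8k^3)+o(|k|^{-3})$.

So $F(\zeta)=L(1/(\omega\zeta))=\sum c_n\zeta^n$ is an odd entire function with $c_1=0$ and $|c_3|=|\Phi|/8$. By (\ref{HS}),
$$\re F(re^{it})\le Cr^{5/2}(\cos t)^{-1/2}\quad\text{for } |t|<\pi/2.$$
For odd $n$ we have $c_nr^n=\frac2\pi\int_{-\pi/2}^{\pi/2}\re F(re^{it})e^{-int}dt$. The case $n=1$ gives $\int\re F\cos t\,dt=0$. Adding the cases $n=1$ and $n=3$ and using $|e^{-it}+e^{-3it}|=2\cos t$, we get
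$$|c_3|r^3\le\frac4\pi\int_{-\pi/2}^{\pi/2}|\re F|\cos t\,dt=\frac8\pi\int_{-\pi/2}^{\pi/2}(\re F)^+\cos t\,dt\le Cr^{5/2}.$$
Letting $r\to\infty$ gives $\Phi=0$. $\square$

\medskip
We can now finish the proof of Theorem 2. By (\ref{nu}), the support of $\nu$ contains a point $x_0\ne0$. Take a disc $B$ about $x_0$. By Lemma 3 there is a rectangle $\Pi$ with good sides which contains a fixed neighbourhood of $x_0$ and on which $\re(x/x_0)\ge1/2$. By (B), all the residues of $u^2$ vanish, so $\oint_{\partial\Pi}(Q+V)^2dx=0$. Hence
$$h^{-1}\oint_{\partial\Pi}V^2dx=-2h^{-1}\oint_{\partial\Pi}QV\,dx=-8\pi i\int_\Pi Q'\,d\nu_R .$$
The left-hand side tends to zero by Lemma 5, since the corners are non-singular. The right-hand side does not, since $Q'\to2x$. This contradiction proves that $n_-(r)=o(r^2)$.

As $\ell_i\le w_i/2$, Lemma 2 shows that $u$ has finitely many poles. By Lemma 1, $u$ minus its principal parts is a monic quadratic polynomial. After a shift of $z$, (C) applies. We close the chain as in \cite{V}, with two extra steps at the start. The Darboux transformations with $g=f$ and $g=-f$ lead from $u$ back to $u$. Next, some number $n$ of transformations lead to $z^2+{\rm const}$. The one with $g=z$ subtracts $2$, and $n$ more lead to $u-2$. The successive functions $g$ solve (\ref{dc}) with $N=2n+3$ and $f_1=f$.

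The statement for $n_+$ follows by considering $-f$, since (\ref{dc}) is invariant under $f_j\mapsto-f_{2-j}$, $\alpha_j\mapsto-\alpha_{1-j}$. Theorem 2 is proved.

\section{An infinite Calogero equilibrium and the proof of Theorem 3.}

By scaling we may take $\mu=i$. The counterexample comes from a semi-infinite Calogero system in an inverted harmonic field. In this section $x_k$ denotes an unscaled real position.

\begin{lemma}
There is a sequence $1=x_1<x_2<\dots$ such that
\begin{equation}\label{cal}
x_k+2\sum_{j\ne k}(x_k-x_j)^{-3}=0\quad\text{for all } k,
\end{equation}
and the number of $x_k\le r$ is at most $(1+o(1))r^2/2\pi$.
\end{lemma}

{\it Proof.} We solve the partial sums of (\ref{cal}), namely
\begin{equation}\label{press}
S_n:=\sum_{k\le n}x_k=2\sum_{k\le n<j}(x_j-x_k)^{-3}.
\end{equation}
First consider $M$ points with $x_1=1$ and the equations with $n<M$. Take the gaps $x_{n+1}-x_n$ as unknowns. The sum $S_n$ does not depend on the $n$-th gap, and the right-hand side decreases from $\infty$ to $0$ as this gap grows. So, given the other gaps, there is a unique value $g_n$ of the $n$-th gap which satisfies the $n$-th equation. It depends continuously on them, and
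$$(2/S_n)^{1/3}\le g_n\le G:=(2M^2)^{1/3}.$$
If all the gaps are at most $G$, then $S_n\le S:=M(1+MG)$. The map from the gaps to $(g_n)$ therefore preserves the cube $[(2/S)^{1/3},G]^{M-1}$, and Brouwer's theorem gives a solution.

For this solution $x_{n+1}-x_n\ge(2/(nx_n))^{1/3}$. Hence $x_{n+1}^{4/3}-x_n^{4/3}\ge n^{-1/3}$, and $x_n\ge c\sqrt n$ with $c$ independent of $M$. Let $M\to\infty$ along a subsequence on which every $x_n$ has a limit in $[1,\infty]$. If the limits of $x_1,\dots,x_n$ are finite, we can pass to the limit in the $n$-th equation by dominated convergence. Since $S_n\ge1$, the limit of $x_{n+1}$ is finite too. This gives a strictly increasing solution of (\ref{press}), and hence of (\ref{cal}), with $x_n\ge c\sqrt n$.

Let $m=m(r)$ be the number of points in $(r-1,r]$, and let $S(r)=\sum_{x_k\le r}x_k=O(r^3)$. Multiply (\ref{press}) by $x_{n+1}-x_n$ and sum over the gaps between these $m$ points. This gives $S(r)\ge2\sum(x_j-x_k)^{-2}$, the sum being over the pairs of these points. The $m-l$ distances with $j-k=l$ have sum at most $l$. By convexity,
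$$S(r)\ge2\sum_{l<m}\frac{(m-l)^3}{l^2}=\Big(\frac{\pi^2}3+o(1)\Big)m^3\quad\text{as } m\to\infty.$$
Thus $a=\limsup m(r)/r$ is finite. Since $S(r)\le(a+o(1))r^3/3$, we obtain $\pi^2a^3\le a$. So $a\le1/\pi$, which gives the stated bound. $\square$

\medskip
Define
$$u=-z^2+v,\qquad v(z)=2\sum_k\Big(\frac1{(z-x_k)^2}-\frac1{x_k^2}\Big).$$
Equations (\ref{cal}) say that $c_1=0$ at every pole, so $u$ has trivial monodromy by (B). In any closed sector which avoids the positive axis, splitting the sum at $x_k=|z|$ gives
\begin{equation}\label{v}
v(z)=-2\sum_{x_k\le|z|}x_k^{-2}+O(1)=O(\log|z|).
\end{equation}

Choose a solution of $\psi''=u\psi$ with a pole at every $x_k$. This excludes only countably many lines in the space of solutions. Then $f=\psi'/\psi$ has residue $-1$ at the points $x_k$ and residue $1$ at its other poles. By (A) it satisfies (\ref{st}).

Each interval $[r,2r]$ contains the radius of a circle about $0$ which is $Cr$-good for $\sum_{x_k\le4r}\delta_{x_k}$. On this circle, and on the part of the negative axis inside it, $u=O(r^2)$. Gronwall's inequality gives $\log|\psi|\le Cr^2$ on the circle. Hence $T(r,\psi)=O(r^2)$, and $T(r,f)=O(r^2)$ by the lemma on the logarithmic derivative. By (\ref{PJ}) and (\ref{meas}), both $R^{-2}f'(Rx)$ and $R^{-2}v(Rx)$ tend to zero in measure. So $f\in\mathcal C_i$.

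Since $u$ is not rational, Theorem 2 and Lemma 6 show that
$$\limsup n_-(r)/r^2=1/2\pi.$$
In particular $\sum x_k^{-2}=\infty$, so $v\to\infty$ in the sectors of (\ref{v}). The following lemma turns this into an obstruction.

\begin{lemma}
Suppose that $f$ solves the PIV hierarchy, and that $u=f'+f^2$ is holomorphic for large $|z|$ in a sector, where $u\sim cz^d$ with $c\ne0$ and $d\ge2$. Then $\sqrt u=az+b+O(1/z)$ in some smaller sector, for some constants $a,b$.
\end{lemma}

{\it Proof.} Let $U\sim cz^d$ be holomorphic in a sector. Take a smaller closed sector in which $\re(\sqrt c\,z^{d/2+1})\ne0$. By the Liouville--Green theorem \cite[Ch.~6]{Ol}, every non-zero solution of $y''=Uy$ is asymptotic there to a multiple of $U^{-1/4}\exp(\pm\int\sqrt U)$. By Cauchy's estimates, every solution of $g'+g^2=U$ then satisfies
$$g=\pm\sqrt U+O(1/z),\qquad g'=O(z^{d/2-1})$$
in a still smaller sector.

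Put $u_j=f_j'+f_j^2$. The chain gives $u_{j+1}=u_j-2f_j'+\alpha_j$. By induction, shrinking the sector at each step,
$$u_j=u+O(z^{d/2-1}),\qquad f_j=\varepsilon_j\sqrt u+O(1/z),\qquad\varepsilon_j=\pm1.$$
The sum of the equations (\ref{dc}) shows that $\sum f_j$ is a linear function. Since $N$ is odd, $\sum\varepsilon_j\ne0$, and the lemma follows. $\square$

\medskip
For our potential (\ref{v}) gives $\sqrt u=iz+v/(2iz)+O(1/z)$, where $v\to\infty$ and $v=O(\log|z|)$. This is not of the form in Lemma 7. Hence $f$ does not solve the hierarchy, and Theorem 3 is proved.

{\bf Remark.} If no normalisation at infinity is imposed, Lemma 7 also gives a counterexample of order exactly four. It is $f=\psi'/\psi$, where $\psi$ is the odd solution of $\psi''=z^6\psi$.

\section{Limits of Adler--Moser polynomials and the proof of Theorem 4.}

We may assume that $1\le\chi(r)\le\log(3+r)$. Let $E$ be the Banach space of pairs $(F,G)$ of entire functions with the norm
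$$\sup_z\,(|F(z)|+|G(z)|)(2+|z|)^{-\chi(|z|)}.$$
It contains all pairs of polynomials.

The Adler--Moser polynomials \cite{AM} are defined by $\theta_{-1}=\theta_0=1$ and
$$\theta_{n+1}'\theta_{n-1}-\theta_{n+1}\theta_{n-1}'=(2n+1)\theta_n^2.$$
Each step introduces one parameter, through the term $t_{n+1}\theta_{n-1}$ in $\theta_{n+1}$. The potential $u_n=-2(\log\theta_n)''$ has trivial monodromy, and $\theta_{n\pm1}/\theta_n$ solve $\psi''=u_n\psi$.

For even $n$ let $Y_n\subset E$ be the set of pairs $(\theta_{n+1}/\theta_{n+1}(0),\theta_n/\theta_n(0))$, taken over the parameters for which $\theta_j(0)\ne0$ for all $j\le n+1$. Letting $t_{n+3}\to\infty$ and then $t_{n+2}\to\infty$, we see that $Y_n$ lies in the closure of $Y_{n+2}$. Let $Y$ be the closure of $\bigcup Y_n$ in $E$.

For $(F,G)\in Y$ the function $\psi=F/G$ solves $\psi''=u\psi$ with $u=-2(\log G)''$. Trivial monodromy around a small circle survives uniform limits on that circle. As $u$ has at most double poles, its single-valued solutions are meromorphic. So $f=\psi'/\psi$ satisfies (\ref{st}) by (A). Also $T(r,\psi)=O(\chi(r)\log r)$, and hence $f\in\mathcal C_0$ by the Poisson--Jensen formula.

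For odd $N$ the system (\ref{dc}) can be solved for the derivatives. So all the derivatives of $f_1$ are polynomials in the $2N$ quantities $f_j,\alpha_j$. Hence there is a non-zero polynomial $H_N$ such that
$$H_N(f,f',\dots,f^{(2N)})=0$$
for $f=f_1$ in every chain of period $N$. Let $Z_N\subset Y$ be the closed set on which this equation holds.

For $n\ge2N$ the equation cannot hold identically on $Y_n$. If it did, then $f,f',f'',\dots$, regarded as rational functions of $z$ and the parameters, would generate a field of transcendence degree at most $2N$. But this degree is at least $n+1$, because $f$ determines $t_1,\dots,t_{n+1}$. Indeed, $f$ determines $u_n$, $\theta_n$ and $\theta_{n+1}$, and each $\theta_{j-1}/\theta_j$ is the decaying solution of $\psi''=u_j\psi$.

Since the equation is an algebraic condition on the parameters, $Y_n\setminus Z_N$ is dense in $Y_n$. Therefore $Y\setminus Z_N$ is open and dense in $Y$. By Baire's theorem some point of $Y$ lies in none of the sets $Z_N$. This proves Theorem 4.

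\section{Some open questions.}

Theorem 3 shows that a characterisation of the general solutions of the hierarchy needs more than the Stieltjes relations and an upper bound on growth. We have not found the missing condition. In our example the obstruction is the unbounded term $v$ in (\ref{v}). Is it enough, in the class $\mathcal C_\mu$, to require that $f'+f^2$ has an asymptotic expansion in powers of $1/z$ in some sector?

Theorems 1 and 2 count the poles with weights, which affect the order only when the residues are unbounded. We do not know whether Theorem 1 remains true if the poles are counted without weights. It would also be interesting to know whether there is a counterexample in which $n_+$ and $n_-$ both have the critical density.

\begin{thebibliography}{99}
\bibitem{AM} M. Adler, J. Moser, {\it On a class of polynomials connected with the Korteweg--de Vries equation}, Comm. Math. Phys. 61 (1978), 1--30.
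\bibitem{DG} J.J. Duistermaat, F.A. Gr\"unbaum, {\it Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.
\bibitem{ES} A. Eremenko, M. Sodin, {\it Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory}, St. Petersburg Math. J. 3 (1992), 109--136.
\bibitem{FV} G. Felder, A.P. Veselov, {\it Harmonic locus and Calogero--Moser spaces}, arXiv:2404.18471.
\bibitem{GUW} F. Gesztesy, K. Unterkofler, R. Weikard, {\it An explicit characterization of Calogero--Moser systems}, Trans. Amer. Math. Soc. 358 (2006), 603--656.
\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati, R. Milson, {\it Complete classification of rational solutions of $A_{2n}$-Painlev\'e systems}, arXiv:2010.00076.
\bibitem{GM} A. Grigorev, E. Mukhin, {\it Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions}, arXiv:2605.30164.
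\bibitem{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{JP} R. Jost, A. Pais, {\it On the scattering of a particle by a static potential}, Phys. Rev. 82 (1951), 840--851.
\bibitem{O} A.A. Oblomkov, {\it Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theor. Math. Phys. 121 (1999), 1574--1584.
\bibitem{Ol} F.W.J. Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Si} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{S} T.J. Stieltjes, {\it Sur quelques th\'eor\`emes d'alg\`ebre}, C. R. Acad. Sci. Paris 100 (1885), 439--440.
\bibitem{St} K. Strebel, {\it Quadratic Differentials}, Springer, 1984.
\bibitem{V} A.P. Veselov, {\it On Stieltjes relations, Painlev\'e-IV hierarchy and complex monodromy}, J. Phys. A 34 (2001), 3511--3519; arXiv:math-ph/0012040.
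\bibitem{SV} A.P. Veselov, A.B. Shabat, {\it Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. 27 (1993), 81--96.
\bibitem{ZF} V.E. Zakharov, L.D. Faddeev, {\it Korteweg--de Vries equation: a completely integrable Hamiltonian system}, Funct. Anal. Appl. 5 (1971), 280--287.
\end{thebibliography}

\end{document}
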